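\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{The maximum number of faces of the Minkowski sum\\
of convex polytopes with given $g$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit upper bound on the number of $k$-faces of the Minkowski
sum of $r$ arbitrary $d$-polytopes in terms of their toric $g$-vectors, for
all $d\ge2$, $r\ge1$ and $0\le k\le d-1$. The bound is attained, for all $k$
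simultaneously, whenever the prescribed $g$-vectors are $M$-sequences. In
particular, it is the exact maximum for simplicial summands with any given
$f$-vectors. The known tight bounds in terms of the numbers of vertices are
the special case in which all $g$-numbers are as large as possible.
In terms of the numbers of facets, we obtain an exact bound for simplicial
summands and the correct order of magnitude for arbitrary ones. Finally, we
show that when the summands have prescribed dimensions smaller than $d$, no
family need maximize all face numbers, and computing the maximum is NP-hard.

\medskip\noindent
\textit{Key words:} Minkowski sum, convex polytopes, upper bound theorem,
Cayley trick, toric $g$-vector, local $h$-vector, tight bounds

\smallskip\noindent
\textit{2020 MSC:} 52B05, 52B11, 52C45, 05E45
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Minkowski sum} of polytopes $P_1,\dots,P_r\subset\RR^d$ is the
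polytope $P_1+\dots+P_r=\{p_1+\dots+p_r\mid p_i\in P_i\}$. The largest number
of $k$-faces it can have is known as a function of the numbers of vertices
of the summands. That maximum is attained by neighborly summands, and it can
be far from the truth for others. For example, two stacked $d$-polytopes with
$n$ vertices each have a sum with $O(n^2)$ faces, while the bound in terms of
vertices has order $n^{\lfloor(d+1)/2\rfloor}$. In this paper we determine
the maximum when the whole $g$-vector of each summand is prescribed.

\paragraph{Preliminaries.}
Throughout, $d\ge2$, $e=\lfloor d/2\rfloor$, $[r]=\{1,\dots,r\}$, and
$\chi=1-(-1)^d$ is the Euler characteristic of the $(d-1)$-sphere. We write
$f_k(P)$ for the number of $k$-faces of $P$, and $P^c$ for the face on which
the linear functional $c$ is minimized. The indicator of a condition $X$ is
$\one_X$. We set $\binom aq=a(a-1)\cdots(a-q+1)/q!$ for $q\ge0$, and
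$\binom aq=0$ for $q<0$. Face numbers are \emph{lower semicontinuous}: every
polytope that is close enough to a $d$-polytope $P\subset\RR^d$ in the
Hausdorff metric has at least $f_k(P)$ faces of dimension $k$
\cite[\S5.3]{Gru}.

The \emph{toric $h$- and $g$-polynomials} \cite{Sta87} are defined
recursively. We start from $g(\emptyset;t)=1$. For an $m$-polytope $P$,
\[
 h(P;t)=\sum_{F\ne P}g(F;t)\,(t-1)^{m-1-\dim F},
\]
where the sum includes the empty face, and $g(P;t)=\sum_jg_j(P)t^j$ consists
of the terms of degree at most $m/2$ of $(1-t)h(P;t)$. The polynomial $h$ is
palindromic of degree $m$. The $g_j$ are linear combinations of flag numbers,
with coefficients depending only on $m$. A simplex has $g=1$. The $g$-polynomial
of a free join is the product of the $g$-polynomials, since the face lattice
of the join is the product of the face lattices. Every $d$-polytope with $n$
vertices satisfies
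\begin{equation}\label{eq:gbounds}
 0\le g_j(P)\le\binom{n-d-2+j}{j},\qquad 0\le j\le e;
\end{equation}
see \cite{Kar,Bay} and \cite[\S1]{Bra}. Cyclic polytopes attain the upper
bounds.

For simplicial polytopes, $g$ is the usual $g$-vector and is equivalent to
the $f$-vector. By the $g$-theorem \cite{BL,Sta80}, the $g$-vectors of
simplicial $d$-polytopes are exactly the \emph{$M$-sequences}
$(1,g_1,\dots,g_e)$, that is, the sequences that count by degree the elements
of a set of monomials closed under division. Stanley conjectured that the
toric $g$-vector of every polytope is an $M$-sequence. To our knowledge this
is still open.

\paragraph{Previous work.}
Gritzmann and Sturmfels \cite{GS} bounded the face numbers of a Minkowski sum
by the number of edge directions of its summands. In terms of vertices,
Fukuda and Weibel \cite{FW} treated two $3$-polytopes, and Sanyal \cite{San}
and Weibel \cite{Wei} studied sums with $r\ge d$. Weibel also expressed the
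face numbers of such sums by those of the sums of fewer than $d$ summands.
Tight bounds for all $d$ and $k$ were found by Karavelas and Tzanaki
\cite{KT12} for two summands, and by Karavelas, Konaxis and Tzanaki
\cite{KKT} for three. Adiprasito and Sanyal \cite{AS} then settled the
problem for any number of summands, including summands with fewer than $d+1$
vertices. A geometric proof for $r<d$ appears in \cite{KT15}. These general
bounds are defined recursively; an explicit form for $k=0$ is given in
\cite{MRZ}. Lower bound theorems are proved in \cite{Adi}.

All these tight bounds use no information on the summands beyond their
numbers of vertices. The paper \cite{KKT} also asks for bounds in terms of
the numbers of facets, and for summands of different dimensions. In terms of
facets, tight bounds are known for $d\le3$ \cite{FW,FHW}, and we know of none
for $d\ge4$.

\paragraph{Overview.}
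Let $g^{(1)}(t),\dots,g^{(r)}(t)$ be polynomials of degree at most $e$ with
constant term $1$. For $\emptyset\ne R\subseteq[r]$, put $D_R=d-1-|R|$ and
define numbers $\omega_{R,j}$ by
\begin{equation}\label{eq:omega}
 \sum_{j\ge0}\omega_{R,j}\,t^j=(1-t)^{d-1}
 \left(\prod_{i\in R}\frac{g^{(i)}(t)(1-t)^{-d}-1}{t}-(-1)^{d+|R|}\right).
\end{equation}
Then set
\begin{equation}\label{eq:Phi}
 \Phi_k(g^{(1)},\dots,g^{(r)})=\chi\,\one_{k=0}+
 \sum_{\substack{R\subseteq[r]\\1\le|R|\le d-1}}\ \sum_{j=0}^{D_R}
 \binom{d-1-j}{k-j}\,\omega_{R,\min\{j,\,D_R-j\}}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that all $d$-polytopes
$P_1,\dots,P_r$ in $\RR^d$ satisfy
\[
 f_k(P_1+\dots+P_r)\le\Phi_k\bigl(g(P_1),\dots,g(P_r)\bigr),
 \qquad 0\le k\le d-1,
\]
and that for any $r$ $M$-sequences there are simplicial polytopes with these
$g$-vectors for which equality holds for all $k$.

The function $\Phi_k$ is nondecreasing in every $g$-number. By
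\eqref{eq:gbounds}, our bound is therefore never larger than the bounds of
\cite{KT12,KKT,AS,KT15} for $d$-polytopes, and it recovers them in closed
form (Corollary~\ref{cor:vertices}). As an example, for two simplicial
$5$-polytopes with $n_1$ and $n_2$ vertices it gives
\[
 f_4(P_1+P_2)\le f_4(P_1)+f_4(P_2)+(n_2-1)f_1(P_1)+(n_1-1)f_1(P_2)
 -2(n_1-1)(n_2-1)-2,
\]
and this is tight for every pair of $f$-vectors.

Section~\ref{sec:cayley} places the faces of all partial sums in one fan.
In Section~\ref{sec:ds} we split the $f$-vector of the sum into one palindromic
piece for each set of summands. Section~\ref{sec:ineq} bounds the pieces
separately, by adapting Stanley's proof that local $h$-vectors are
nonnegative \cite{Sta92}. The upper bound follows in Section~\ref{sec:ub}.
In Section~\ref{sec:lb} we prove tightness, using a new realization of the
spheres of Billera and Lee \cite{BL}. Section~\ref{sec:other} addresses the
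two further questions of \cite{KKT}, and Section~\ref{sec:concl} lists what
remains open.

\section{The Cayley trick}\label{sec:cayley}

Let $P_1,\dots,P_r$ be $d$-polytopes with the origin in their interiors, and
write $P_S=\sum_{i\in S}P_i$. Then $P_S^c=\sum_{i\in S}P_i^c$. The family is
in \emph{general position} if $\dim P_{S}^c=\sum_{i\in S}\dim P_i^c$ for all
$S\ne\emptyset$ and $c\ne0$.

General position is achieved by applying generic linear maps, close to the
identity, to the summands. Indeed, any faces $F_i$ then satisfy
$\dim\sum F_i=\min\{d,\sum\dim F_i\}$, while $\dim P_S^c<d$. This perturbation
preserves the $g(P_i)$ and does not decrease $f_k(P_{[r]})$. We therefore
assume general position in Sections~\ref{sec:cayley}--\ref{sec:ineq}.

Consider tuples $\sigma=(F_1,\dots,F_r)$, where $F_i\ne P_i$ is a possibly
empty face of $P_i$, and let $\supp\sigma=\{i\mid F_i\ne\emptyset\}$. We
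identify $\sigma$ with the product of the cones over the $F_i$, which is a
cone in $E=(\RR^d)^r$. It is the cone over the free join of the $F_i$. The
tuples with support in $S$ form a complete fan $\Delta_S$ in the subspace
$E_S=(\RR^d)^S$. For $S\ne\emptyset$ put
\[
 \fF_S=\{(P_i^c)_{i\in S}\mid c\ne0\},\qquad
 \kK_S=\{0\}\cup\bigcup_{\emptyset\ne T\subseteq S}\fF_T,
\]
where the entries outside the support are empty, and put
$\kK_\emptyset=\{0\}$.

The $m$-faces of $P_S$, $0\le m\le d-1$, correspond bijectively to the cones
of dimension $m+|S|$ in $\fF_S$. This is the Cayley trick \cite{HRS}: the
members of $\fF_S$ and $\kK_S$ correspond to the faces of the Cayley polytope
so denoted in \cite{KKT}. In general position $P_S^c$ is affinely isomorphic
to $\prod_{i\in S}P_i^c$. Hence $\kK_S$ is a subfan of $\Delta_S$. Its maximal
cones lie in $\fF_S$ and have dimension $d-1+|S|$. Also
$\kK_S\cap\Delta_T=\kK_T$ for $T\subseteq S$.

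Let $A$ be the ring of polynomial functions on $E$, with linear forms in
degree $1$. We use the combinatorial intersection cohomology sheaf $\lL$ of
$\Delta_{[r]}$. It assigns to each subfan $\Gamma$ a finitely generated graded
$A$-module $\lL(\Gamma)$, with $A$-linear restriction maps. If all $P_i$ are
simplicial, $\lL(\Gamma)$ is just the Stanley--Reisner ring of $\Gamma$. We
need the following facts \cite{BBFK,BrL,Kar}; see also \cite[\S2]{Bra}.
\begin{itemize}
\item[(L1)] $\lL(\{0\})=\RR$, in degree $0$. For every cone $\sigma$, the
 stalk $\lL(\sigma)$ is a free module over the ring of polynomial functions
 on the span of $\sigma$.
\item[(L2)] All restriction maps are surjective.
\item[(L3)] $\lL(\Delta_S)$ is a free module over the ring of polynomial
 functions on $E_S$, and $A$ acts on it through this ring.
\item[(L4)] If $\sigma$ is the cone over an $m$-polytope $F$, then
 $\lL(\sigma)$ and $B_\sigma=\ker(\lL(\sigma)\to\lL(\partial\sigma))$ have
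 Hilbert series $g(F;t)/(1-t)^{m+1}$ and $t^{m+1}g(F;1/t)/(1-t)^{m+1}$,
 respectively.
\end{itemize}
Put $B_0=\RR$. By (L2), each element of $B_\rho$ extends to a global section
that vanishes on all cones not containing $\rho$. Choose these extensions
linearly and homogeneously. Adding the cones of a subfan $\Gamma$ one at a
time, we get decompositions of graded vector spaces
\begin{equation}\label{eq:split}
 \lL(\Gamma)=\bigoplus_{\rho\in\Gamma}B_\rho,
\end{equation}
in which the restriction maps are the coordinate projections.

\section{$f$-vectors, $h$-vectors and Dehn-Sommerville-like equations}
\label{sec:ds}

In Sections~\ref{sec:ds}--\ref{sec:ub} the variables $x$ and $t$ are related
by $x=t/(1-t)$, so that $1+x=1/(1-t)$. For an $m$-polytope $F$ define
$\gamma_F(x)=\sum_jg_j(F)\,x^{m-j}(1+x)^j$. Then
\begin{equation}\label{eq:gamma}
 x\gamma_F(x)=\frac{t^{m+1}g(F;1/t)}{(1-t)^{m+1}},\qquad
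 \gamma_F(-1-x)=(-1)^m\frac{g(F;t)}{(1-t)^m}.
\end{equation}
The \emph{weighted $f$-polynomials} of the partial sums are
\[
 \varphi_\emptyset=\chi,\qquad
 \varphi_S(x)=\sum_{(F_i)\in\fF_S}\ \prod_{i\in S}\gamma_{F_i}(x)
 \quad(S\ne\emptyset).
\]
They have degree at most $d-1$. By \eqref{eq:gbounds}, $\gamma_F(x)\ge x^m$
coefficientwise, with equality for a simplex. Hence, for $S\ne\emptyset$,
\begin{equation}\label{eq:fle}
 \sum_{k=0}^{d-1}f_k(P_S)\,x^k\le\varphi_S(x)
\end{equation}
coefficientwise, with equality if the $P_i$ are simplicial.

By (L4) and \eqref{eq:gamma}, a cone $\rho=(F_i)$ with support $T$ has
$\Hilb B_\rho=x^{|T|}\prod_{i\in T}\gamma_{F_i}(x)$. Abbreviating
$\varphi_{\{i\}}$ to $\varphi_i$, we obtain from \eqref{eq:split} that
\begin{equation}\label{eq:hilb}
 \Hilb\lL(\kK_S)=1+\sum_{\emptyset\ne T\subseteq S}x^{|T|}\varphi_T,\qquad
 \Hilb\lL(\Delta_S)=1+\sum_{\emptyset\ne T\subseteq S}x^{|T|}
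 \prod_{i\in T}\varphi_i.
\end{equation}
The definition and the symmetry of $h$ give
$1+x\varphi_i=h(P_i;t)/(1-t)^d$. Since $(1-t)h\equiv g\pmod{t^{e+1}}$,
\begin{equation}\label{eq:phii}
 \varphi_i-1\equiv\frac{g(P_i;t)(1-t)^{-d}-1}{t}\pmod{t^e}.
\end{equation}

The next lemma is a variant of the cellular complex of \cite[\S3]{BBFK}.

\begin{lemma}\label{lem:exact}
Let $S\ne\emptyset$, and let $C^j$ be the direct sum of the $\lL(\sigma)$
over all $\sigma\in\fF_S$ of dimension $d-1+|S|-j$. There is an exact
sequence of graded $A$-modules
\[
 0\to\lL(\kK_S)\to C^0\to C^1\to\dots\to C^{d-1}\to\RR\to0,
\]
where $\RR$ lies in degree $0$.
\end{lemma}

\begin{proof}
The normal fan of $P_S$ cuts the unit sphere into a regular cell complex. Its
$j$-cells correspond to the cones $\sigma\in\fF_S$ of dimension $d-1+|S|-j$,
and the correspondence reverses inclusion. The restriction maps, multiplied
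by the incidence signs of this cell complex, make $C^\bullet$ a complex of
$A$-modules.

By \eqref{eq:split}, as a complex of vector spaces $C^\bullet$ is a direct
sum over $\rho\in\kK_S$. The summand for $\rho$ is $B_\rho$ tensored with the
real cochain complex of the subcomplex of cells whose cone contains $\rho$.
For $\rho=0$ this subcomplex is the whole sphere. For $\rho=(F_i)\in\fF_T$ it
is the intersection of the sphere with the closed normal cone of the face
$\sum F_i$ of $P_T$. That cone is nonzero and pointed, so the subcomplex is
a ball.

Thus $H^0(C^\bullet)=\bigoplus_\rho B_\rho$, which is the isomorphic image of
$\lL(\kK_S)$ under restriction. Moreover $H^{d-1}(C^\bullet)=B_0=\RR$, and
there is no other cohomology.
\end{proof}

For $R\subseteq[r]$ we define the \emph{mixed $f$- and $h$-polynomials}
\[
 M_R(x)=\sum_{S\subseteq R}(-1)^{|R|-|S|}\varphi_S(x),\qquad
 W_R(t)=\sum_jw_{R,j}t^j=(1-t)^{d-1}M_R(x).
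\]
Since $\deg M_R\le d-1$, $W_R$ is a polynomial. M\"obius inversion gives
\begin{equation}\label{eq:mobius}
 \varphi_{[r]}(x)=\chi+\sum_{\emptyset\ne R\subseteq[r]}\ \sum_j
 w_{R,j}\,x^j(1+x)^{d-1-j}.
\end{equation}

\begin{lemma}\label{lem:DS}
For $R\ne\emptyset$ we have $t^{D_R}W_R(1/t)=W_R(t)$. Thus $W_R=0$ if
$|R|\ge d$. Otherwise $\deg W_R\le D_R$ and $w_{R,j}=w_{R,D_R-j}$.
\end{lemma}

\begin{proof}
Take Hilbert series in Lemma~\ref{lem:exact}. By (L4), \eqref{eq:gamma} and
\eqref{eq:hilb},
\[
 (-1)^{d-1}(1+x)^{|S|}\varphi_S(-1-x)=\sum_{T\subseteq S}x^{|T|}\varphi_T(x).
\]
This also holds for $S=\emptyset$, because $(-1)^{d-1}\chi=\chi$. Multiply by
$(-1-x)^{|R|-|S|}$ and sum over $S\subseteq R$:
\[
 (-1)^{d-1}(1+x)^{|R|}M_R(-1-x)
 =\sum_{T\subseteq R}x^{|T|}(-x)^{|R|-|T|}\varphi_T(x)=x^{|R|}M_R(x).
\]
Replacing $t$ by $1/t$ replaces $x$ by $-1-x$, and $x/(1+x)=t$. Hence
$t^{d-1}W_R(1/t)=t^{|R|}W_R(t)$.
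\end{proof}

For simplicial summands, the vanishing of $W_R$ for $|R|\ge d$ is a form of
Weibel's relation \cite{Wei}, and the symmetry is a rearrangement of the
Dehn-Sommerville-like equations of \cite{KKT,AS,KT15}.

\section{Inequalities for the mixed $h$-vectors}\label{sec:ineq}

The tuples of faces that do not add up to a face are recorded by the modules
\[
 X_S=\ker\bigl(\lL(\Delta_S)\to\lL(\kK_S)\bigr)
 =\bigoplus_{\rho\in\Delta_S\sm\kK_S}B_\rho.
\]
For $T\subseteq S$, restriction gives an $A$-linear map $X_S\to X_T$, which is
a coordinate projection. Put $J_T=\prod_{i\in T}\varphi_i-\varphi_T$ for
$T\ne\emptyset$, and $J_\emptyset=0$. By \eqref{eq:hilb},
\begin{equation}\label{eq:hilbX}
 \Hilb X_S=\sum_{T\subseteq S}x^{|T|}J_T.
\end{equation}

Let $\theta_i$ be a linear form on $E$ that depends only on the $i$-th factor
and vanishes at no vertex of $P_i$. It acts as zero on $X_S$ if $i\notin S$.
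The forms $\theta_i$, $i\in S$, are linearly independent on the span of each
cone in $\fF_S$. We can therefore choose generic linear forms
$\lambda_1,\dots,\lambda_{d-1}$ such that, for every $S\ne\emptyset$,
\[
 \Theta_S=(\lambda_1,\dots,\lambda_{d-1};\ \theta_i,\ i\in S)
\]
restricts to a basis of the linear forms on the span of every maximal cone
of $\kK_S$. The $\theta_i$ are listed in increasing order of $i$.

\begin{lemma}\label{lem:regular}
The sequence $\Theta_S$ is regular on $X_S$ up to degree $d$. That is, on the
quotient of $X_S$ by the preceding forms, multiplication by each form is
injective from degree $q-1$ to degree $q$, for all $q\le d$. In particular,
\[
 \Hilb(X_S/\Theta_SX_S)\equiv(1-t)^{d-1+|S|}\Hilb X_S\pmod{t^{d+1}}.
\]
\end{lemma}

\begin{proof}
All $\Tor$ groups below are taken over the polynomial ring $\RR[\Theta_S]$,
with second argument $\RR$. By (L3), $\lL(\Delta_S)$ is free over this ring.
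Hence $\Tor_1(X_S)\cong\Tor_2(\lL(\kK_S))$.

By (L1), each summand of $C^j$ is free over a quotient of $\RR[\Theta_S]$ by
$j$ independent linear forms. So $\Tor_i(C^j)=0$ for $i>j$. Split the sequence
of Lemma~\ref{lem:exact} into short exact sequences
$0\to Z^j\to C^j\to Z^{j+1}\to0$, with $Z^0=\lL(\kK_S)$ and $Z^d=\RR$. Each
connecting map $\Tor_{j+3}(Z^{j+1})\to\Tor_{j+2}(Z^j)$ is surjective. Thus
$\Tor_1(X_S)$ is a quotient of $\Tor_{d+2}(\RR)$, which is concentrated in
degree $d+2$.

So the first Koszul homology of $\Theta_S$ on $X_S$ vanishes in degrees at
most $d$. Let $H_i(p)$ denote the Koszul homology of the first $p$ forms.
There are exact sequences
\[
 H_1(p)_{q-1}\to H_1(p)_q\to H_1(p+1)_q\to H_0(p)_{q-1}\to H_0(p)_q,
\]
whose outer maps are multiplication by the next form. If $H_1(p+1)$ vanishes
in degrees at most $d$, then the last map is injective for $q\le d$, and
$H_1(p)$ vanishes in these degrees by induction on $q$. Descending induction
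on $p$ finishes the proof.
\end{proof}

The proof of the next lemma follows Stanley's argument for the nonnegativity
of local $h$-vectors \cite[\S4]{Sta92}. We apply it to the modules $X_S$ in
place of face rings.

\begin{lemma}\label{lem:positive}
For $R\ne\emptyset$ and $0\le j\le d-|R|$, the coefficient of $t^j$ in
\[
 N_R(t)=(1-t)^{d-1}\sum_{T\subseteq R}(-1)^{|R|-|T|}J_T(x)
\]
is nonnegative.
\end{lemma}

\begin{proof}
Write $\Theta_R=(\zeta_1,\dots,\zeta_\ell)$. For $T\subseteq R$ and
$0\le p\le\ell$, let $Y_{T,p}$ be the complex with terms
\[
 Y_{T,p}^j=\bigoplus_{S\subseteq T,\ |T\sm S|=j}
 X_S/(\zeta_1,\dots,\zeta_p)X_S,
\]
whose differential is the alternating sum of the restriction maps. We claim
that $H^j(Y_{T,p})$ vanishes in degrees at most $d$, for all $j\ge1$. We use
induction on $p$, for all $T$ at once.

The complex $Y_{T,0}$ is a direct sum over $\rho\in\Delta_T\sm\kK_T$. The
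summand for $\rho$ is $B_\rho$ tensored with the augmented cochain complex of
the simplex with vertex set $T\sm\supp\rho$. It is exact unless
$\supp\rho=T$, in which case it is concentrated at $j=0$. This proves the
claim for $p=0$.

For the inductive step let $\zeta=\zeta_{p+1}$ and $Y=Y_{T,p}$. If
$\zeta=\theta_i$ with $i\notin T$, then $Y_{T,p+1}=Y$ and there is nothing to
prove. If $\zeta$ is one of the $\lambda$'s, let $Y'=0$. If $\zeta=\theta_i$
with $i\in T$, let $Y'\subseteq Y$ be the subcomplex of the summands with
$i\notin S$. Up to signs, this is $Y_{T\sm\{i\},p}$ shifted by one place.

In either case the inductive hypothesis gives, in degrees at most $d$, that
$H^j(Y')=0$ for $j\ge2$. Hence $H^j(Y/Y')=0$ for $j\ge1$ in these degrees. The
form $\zeta$ annihilates $Y'$. By Lemma~\ref{lem:regular}, it is injective up
to degree $d$ on the other summands. So for $q\le d$ the sequence of complexes
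\[
 0\to(Y/Y')_{q-1}\xrightarrow{\ \zeta\ }Y_q\to(Y_{T,p+1})_q\to0
\]
is exact. Its long exact sequence proves the claim for $p+1$.

Consequently, in each degree $q\le d$ the Euler characteristic of
$Y_{R,\ell}$ equals $\dim H^0(Y_{R,\ell})_q\ge0$. By Lemma~\ref{lem:regular}
and \eqref{eq:hilbX}, this Euler characteristic is the coefficient of $t^q$ in
\[
 \sum_{S\subseteq R}(-1)^{|R|-|S|}(1-t)^{d-1+|S|}\Hilb X_S
 =(1-t)^{d-1}\sum_{T\subseteq R}t^{|T|}(-t)^{|R|-|T|}J_T=t^{|R|}N_R(t).
 \qedhere
\]
\end{proof}

\section{Upper bounds}\label{sec:ub}

\begin{theorem}\label{thm:ub}
All $d$-polytopes $P_1,\dots,P_r\subset\RR^d$ satisfy
\[
 f_k(P_1+\dots+P_r)\le\Phi_k\bigl(g(P_1),\dots,g(P_r)\bigr),
 \qquad0\le k\le d-1.
\]
Equality holds for all $k$ if the $P_i$ are simplicial, are in general
position, and satisfy the following condition.
\begin{itemize}
\item[$(*)$] For every $S\ne\emptyset$, every tuple $(F_i)_{i\in S}$ of
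 nonempty proper faces with $\sum_{i\in S}(2\dim F_i+1)\le d-1$ belongs to
 $\fF_S$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume general position. Let $1\le|R|\le d-1$. Expanding the product
and using $1-\chi=(-1)^d$, we get
\[
 \prod_{i\in R}(\varphi_i-1)-(-1)^{d+|R|}-M_R
 =\sum_{T\subseteq R}(-1)^{|R|-|T|}J_T.
\]
Multiply this by $(1-t)^{d-1}$. If $0\le j\le D_R/2$, then $j<e$. So by
\eqref{eq:omega} and \eqref{eq:phii}, the difference $\omega_{R,j}-w_{R,j}$ is
the coefficient of $t^j$ in $N_R$, and it is nonnegative by
Lemma~\ref{lem:positive}. Lemma~\ref{lem:DS} now gives
\[
 w_{R,j}\le\omega_{R,\min\{j,\,D_R-j\}},\qquad0\le j\le D_R,
\]
and shows that all other $w_{R,j}$ with $R\ne\emptyset$ vanish. The bound
follows from \eqref{eq:fle} and \eqref{eq:mobius}.

For simplicial summands, \eqref{eq:fle} is an equality, and the coefficient of
$x^m$ in $J_T$ counts the tuples with support $T$ and $\sum\dim F_i=m$ that
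are not in $\fF_T$. Under $(*)$ there are none with $m\le D_T/2$. Since
$D_T\ge D_R$ for $T\subseteq R$, the series $N_R$ has no terms of degree at
most $D_R/2$. So equality holds throughout.
\end{proof}

We also record how the bound depends on a single summand.

\begin{lemma}\label{lem:mono}
Fix $i$, and fix polynomials $g^{(i')}$, $i'\ne i$, with constant term $1$ and
nonnegative real coefficients. Then
$\Phi_k=a_0+\sum_{j=1}^ea_jg_j^{(i)}$, where
\[
 0\le\frac{a_j}{d+1-2j}\le\frac{a_1}{d-1},\qquad1\le j\le e.
\]
\end{lemma}

\begin{proof}
It suffices to consider the contribution of one set $R\ni i$ to
\eqref{eq:Phi}. Write $D=D_R$. Let $\sum_p\pi_pt^p$ be the product of the
factors with $i'\ne i$ in \eqref{eq:omega}; all $\pi_p$ are nonnegative. The
coefficient of $g_j^{(i)}$ in \eqref{eq:omega} is
$t^{j-1}(1-t)^{-1}\sum_p\pi_pt^p$. So $R$ contributes
$\sum_p\pi_p\,s(p+j-1)$ to $a_j$, where
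\[
 s(q)=\sum_{l=q}^{D-q}\binom{d-1-l}{d-1-k}\ge0
\]
and $s(q)=0$ for $q>D/2$. The terms of this sum form a convex sequence in
$l$. Hence their mean $s(q)/(D+1-2q)$ is nonincreasing for $q\le D/2$. If
$p+j-1\le D/2$, it follows that
\[
 s(p+j-1)\le\Bigl(1-\frac{2(j-1)}{D+1-2p}\Bigr)s(p)
 \le\frac{d+1-2j}{d-1}\,s(p),
\]
because $D+1\le d-1$.
\end{proof}

\section{Tightness of upper bounds}\label{sec:lb}

We now realize condition $(*)$ for arbitrary $M$-sequences. The constructions
in \cite{MPP,KT12,KKT} take points on moment-like curves at widely separated
scales, and they produce neighborly summands. We keep the idea of separating
scales, but we replace the curves by the following property.

Call a simplicial $d$-polytope $P\subset\RR^d$ \emph{telescopic} if every face
with $s$ vertices, $1\le s\le d/2$, equals $P^a$ for some functional of the
form
\[
 a=(a_1,\dots,a_{2s-1},1,0,\dots,0).
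\]

\subsection{Telescopic polytopes with a given $g$-vector}

\begin{lemma}\label{lem:BL}
Every $M$-sequence $(1,g_1,\dots,g_e)$ is the $g$-vector of a telescopic
$d$-polytope.
\end{lemma}

\begin{proof}
As in \cite{BL}, we project a cyclic $(d+1)$-polytope from a point that sees a
prescribed ball of facets. The ball is that of \cite{BL}, and the choice of
the point is modelled on theirs. The coordinates of the cyclic polytope are
different, and they are what makes the result telescopic.

\emph{Step 1: the cyclic polytope.}
Let $n=d+2+g_1$ and $N=4n$. For $i\in\{\frac12,1,\frac32,\dots,n\}$ and a
large parameter $\tau$, put
\[
 \nu(i,k)=iN^{-k}-\one_{i+k\le d+2},\qquad
 v_k(i)=\tau^{-\nu(i,1)-\dots-\nu(i,k)},\qquad0\le k\le d+1.
\]
In particular $v_0=1$. Since $\nu(i,k)$ is strictly increasing in $i$,
Lemma~\ref{lem:det} of the appendix applies. For a set $G$ of at most $d+1$
arguments, let $p_G$ be the function of that lemma which vanishes on $G$, lies
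in the span of $v_0,\dots,v_{|G|}$, and has $v_0$-coefficient $1$.

Let $V$ be the $(d+2)$-dimensional space of functions on $[n]$ spanned by the
$v_k$. By Lemma~\ref{lem:det}, the points $(v_1(i),\dots,v_{d+1}(i))$,
$i\in[n]$, span a simplicial $(d+1)$-polytope. A $(d+1)$-set $F\subset[n]$ is a
facet if and only if the number of elements of $F$ above $j$ has the same
parity for all $j\in[n]\sm F$. Call $F$ \emph{lower} if this parity is even,
and \emph{upper} otherwise. The extreme rays of the cone $V_+$ of nonnegative
functions in $V$ are spanned by $p_F$ for lower $F$ and by $-p_F$ for upper
$F$.

A lower facet $F=\{u_1>\dots>u_{d+1}\}$ splits into \emph{blocks}: the pairs
$\{u_{2l-1},u_{2l}\}$ of consecutive integers, and the singleton $\{1\}$ if
$d$ is even. For $1\le l\le(d+1)/2$, put $j_l=d+2-2l$ and
$\epsilon_l=u_{2l}-j_l$. Then $\epsilon_1\ge\epsilon_2\ge\dots\ge0$. Associate
with $F$ the monomial $m(F)=\prod_ly_{\epsilon_l}$, where $y_0=1$. This is a
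bijection onto the monomials of degree at most $(d+1)/2$ in
$y_1,\dots,y_{n-d-1}$.

Order the monomials of each degree lexicographically by their nonincreasing
index sequences; this is the reverse lexicographic order. Let $U_l$ consist of
the first $g_l$ monomials of degree $l$, with $U_l=\emptyset$ for $l>e$. By
Macaulay's theorem, $U=\bigcup U_l$ is closed under division. Billera and Lee
\cite{BL} proved that the lower facets $F$ with $m(F)\in U$ generate a
$d$-ball $\mathcal B$, and that $\partial\mathcal B$ has $g$-vector
$(1,g_1,\dots,g_e)$; see also \cite[Proposition~5.2]{Kal}.

\emph{Step 2: the centre of projection.}
For $G=\{u_1>u_2>\cdots\}\subset[n]$ with at least $2l$ elements above $j_l$,
put
\[
 \mu_l(G)=\sum_{k=1}^{2l}(u_k-j_l)N^{-k}.
\]
This is a positive integer multiple of $N^{-2l}$. For a lower facet $F$ with
$\deg m(F)\ge l$, it depends only on the monomial
$y_{\epsilon_1}\cdots y_{\epsilon_l}$, and it is strictly increasing in this
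monomial. Let $T_l$ be $\frac12N^{-2l}$ plus the largest value of $\mu_l$ on
$U_l$, the latter being $0$ if $U_l=\emptyset$. Define a linear functional on
$V$ by
\[
 z(p)=-c_0(p)+\sum_{1\le l\le(d+1)/2}\tau^{-2l-T_l}\,p(j_l),
\]
where $c_0(p)$ is the coefficient of $v_0$ in $p$. We claim that for large
$\tau$:
\begin{itemize}
\item[(a)] if $F$ is a facet of $\mathcal B$ and $G$ is a union of blocks of
 $F$, then $p_G\in V_+$ and $z(p_G)<0$;
\item[(b)] if $F$ is a lower facet not in $\mathcal B$, then $z(p_F)>0$;
\item[(c)] if $F$ is an upper facet, then $z(-p_F)>0$.
\end{itemize}
Claim (c) is immediate, since $-p_F\ge0$ and $c_0(-p_F)=-1$.

Let $G=\{u_1>u_2>\cdots\}$ be a union of blocks of a lower facet $F$. Each
$j\in[n]\sm G$ has an even number of elements of $G$ above it, so $p_G\in V_+$.
If $j_l\in G$, the $l$-th term of the sum in $z(p_G)$ is zero. Otherwise let
$b$ be the number of elements of $G$ above $j_l$. By Lemma~\ref{lem:det}, the
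term is $(1+o(1))\tau^\eta$, where
\[
 \eta=-2l-T_l+\sum_{k=1}^b\bigl((u_k-j_l)N^{-k}+\one_{k\le2l}
 -\one_{u_k+k\le d+2}\bigr).
\]
If $b<2l$, then $\eta<-2l+b+1\le0$. If $b\ge2l$, then
$u_k+k\ge j_l+b+1>d+2$ for all $k\le b$, and so
\begin{equation}\label{eq:eta}
 0\le\eta-(\mu_l(G)-T_l)\le\frac{n}{N-1}N^{-2l}<\tfrac12N^{-2l}.
\end{equation}
In this second case $G\subseteq F$ implies $\deg m(F)\ge l$ and
$\mu_l(G)\le\mu_l(F)$.

Suppose $m(F)\in U$. Whenever $b\ge2l$, the divisor
$y_{\epsilon_1}\cdots y_{\epsilon_l}$ of $m(F)$ lies in $U_l$, so
\eqref{eq:eta} gives $\eta<0$. Thus $z(p_G)\to-1$, which proves (a).

Suppose $m(F)\notin U$, and take $G=F$ and $l=\deg m(F)$. Then $j_l\notin F$,
$b=2l$ and $\mu_l(F)>T_l$, so $\eta>0$. The other terms of the sum are
nonnegative, so $z(p_F)\to\infty$. This proves (b).

\emph{Step 3: the polytope.}
Fix a large $\tau$. Then $z(v_0)<0$, and $z(v_k)>0$ for $k\ge1$. The functions
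\[
 \psi_k=v_{k+1}-\frac{z(v_{k+1})}{z(v_0)}\,v_0,\qquad0\le k\le d,
\]
form a basis of $\ker z$, and $\psi_0>0$. Let $P$ be the convex hull of the
points $(\psi_1(i),\dots,\psi_d(i))/\psi_0(i)$, $i\in[n]$. It is
$d$-dimensional, and the affine functions on it are the quotients $p/\psi_0$
with $p\in\ker z$.

Let $I$ be a proper face of the cyclic polytope. The functions in $V_+$ with
zero set $I$ are the strictly positive combinations of the extreme rays of
$V_+$ that vanish on $I$. By (a)--(c), one of these functions lies in
$\ker z$ if and only if $I$ lies both in a facet of $\mathcal B$ and in a
facet outside $\mathcal B$. That is, $I\in\partial\mathcal B$. So $P$ is
simplicial with boundary complex $\partial\mathcal B$, and it has the required
$g$-vector.

Finally, let $I\in\partial\mathcal B$ have $s\le d/2$ elements. Choose a facet
$F\supseteq I$ of $\mathcal B$, and let $G$ be the union of its blocks that
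meet $I$. Then $|G|\le2s$. So $p^-=p_G$ lies in the span of
$v_0,\dots,v_{2s}$. It is nonnegative, it vanishes on $I$, and $z(p^-)<0$
by (a).

Let $p^+$ be the function of Lemma~\ref{lem:det} that lies in the span of
$v_1,\dots,v_{2s+1}$, has $v_1$-coefficient $1$, and vanishes on
$\{i,\,i-\frac12\mid i\in I\}$. It is positive on $[n]\sm I$, its
$v_{2s+1}$-coefficient is positive, and $z(p^+)\ge0$. Hence
\[
 p=p^+-\frac{z(p^+)}{z(p^-)}\,p^-
\]
lies in $V_+\cap\ker z$ and has zero set exactly $I$. It is a combination of
$\psi_0,\dots,\psi_{2s}$ with a positive coefficient of $\psi_{2s}$. After
scaling, $p/\psi_0$ exposes $I$ by a functional of the required form.
\end{proof}

\subsection{Positioning the summands}

\begin{lemma}\label{lem:glue}
Any telescopic $d$-polytopes $P_1,\dots,P_r$ have images under invertible
linear maps that are in general position and satisfy $(*)$.
\end{lemma}

\begin{proof}
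Identify the linear functionals on $\RR^d$ with the real polynomials $c(\xi)$
of degree at most $d-1$. Choose reals
$\alpha_1<\dots<\alpha_r<\beta_1<\dots<\beta_r$. For $\varepsilon>0$, let
$\Lambda_i(c)\in\RR^d$ have first coordinate $c(\alpha_i)/\varepsilon$,
followed by the coefficients of $1,u,\dots,u^{d-2}$ in
$c(\beta_i+\varepsilon u)$. The map $\Lambda_i$ is invertible, because a
polynomial in its kernel has $d$ zeros counted with multiplicity. Let $Q_i$
be the image of $P_i$ under the transpose of $\Lambda_i$. Then $Q_i^c$ is the
image of $P_i^{\Lambda_i(c)}$.

Fix $S$ and faces $F_i$ of $P_i$ with $s_i$ vertices, $i\in S$, such that
$\sum_{i\in S}(2s_i-1)\le d-1$. In particular $s_i\le d/2$. Put
\[
 \bar c(\xi)=\prod_{i\in S}(\xi-\alpha_i)(\xi-\beta_i)^{2s_i-2},\qquad
 \Gamma_i=\lim_{\xi\to\beta_i}\frac{\bar c(\xi)}{(\xi-\beta_i)^{2s_i-2}},
 \qquad\kappa_i=\frac{\Gamma_i}{\bar c\,'(\alpha_i)}.
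\]
Every $\Gamma_i$ is positive, since the $\alpha$'s lie below the $\beta$'s and
the exponents $2s_i-2$ are even.

For parameters $a=(a^i)_{i\in S}$ with $a^i\in\RR^{2s_i-1}$, define
$q_i(u)=u^{2s_i-2}+\sum_{k=2}^{2s_i-1}a^i_ku^{k-2}$ and
\[
 c_{\varepsilon,a}(\xi)=\prod_{i\in S}
 \bigl(\xi-\alpha_i+\varepsilon^{2s_i-1}\kappa_ia_1^i\bigr)\,
 \varepsilon^{2s_i-2}\,q_i\Bigl(\frac{\xi-\beta_i}{\varepsilon}\Bigr).
\]
This is monic of degree at most $d-1$ in $\xi$. It is also a polynomial in
$\varepsilon$ and $a$, equal to $\bar c$ at $\varepsilon=0$. Substituting
$\xi=\alpha_i$ and $\xi=\beta_i+\varepsilon u$, we see that
\[
 \Psi_i(\varepsilon,a)=
 \frac{\Lambda_i(c_{\varepsilon,a})}{\Gamma_i\,\varepsilon^{2s_i-2}}
\]
is a polynomial in $\varepsilon$ and $a$, with
$\Psi_i(0,a)=(a^i,1,0,\dots,0)$.

The requirement that $\Psi_i(\varepsilon,a)$ expose $F_i$ consists of $s_i-1$
equations, saying that it is constant on $F_i$, together with strict
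inequalities. At $\varepsilon=0$ the systems for different $i$ involve
disjoint variables. Each has a solution, because $P_i$ is telescopic.

These equations have full rank in $a$ at $\varepsilon=0$. Indeed, if
$s_i\ge2$, each facet of the simplex $F_i$ is exposed by a functional
supported on the first $2s_i-2$ coordinates. So the vertices of $F_i$ remain
affinely independent after projection to these coordinates.

By the implicit function theorem, for every small $\varepsilon>0$ there is an
$a$ such that $c_{\varepsilon,a}$ exposes the image of $F_i$ in $Q_i$ for all
$i\in S$. Moreover, the equations still have full rank in $a$ at this
solution. They are linear equations in $c$ composed with
$a\mapsto c_{\varepsilon,a}$, so these linear equations in $c$ are
independent. A solution of independent linear equations and strict
inequalities persists under small changes of the coefficients.

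There are finitely many tuples $(F_i)$, so one value of $\varepsilon$ works for
all of them. A small generic linear perturbation of each $Q_i$ then gives
general position and preserves $(*)$.
\end{proof}

Theorem~\ref{thm:ub} and Lemmas~\ref{lem:BL} and~\ref{lem:glue} together prove
our main result.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $r\ge1$. All $d$-polytopes $P_1,\dots,P_r\subset\RR^d$ satisfy
\[
 f_k(P_1+\dots+P_r)\le\Phi_k\bigl(g(P_1),\dots,g(P_r)\bigr),
 \qquad0\le k\le d-1.
\]
For any $M$-sequences $g^{(1)},\dots,g^{(r)}$ of length $e+1$, there are
simplicial $d$-polytopes with these $g$-vectors for which equality holds for
all $k$. In particular, the bound is the exact maximum over simplicial
summands with any given $f$-vectors.
\end{theorem}

\begin{corollary}\label{cor:vertices}
The maximum of $f_k(P_1+\dots+P_r)$ over $d$-polytopes with $n_1,\dots,n_r$
vertices is given by \eqref{eq:Phi} with
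\[
 \omega_{R,j}=\sum_{S\subseteq R}(-1)^{|R|-|S|}
 \binom{n_S-|S|-d+j+|R|}{j+|R|}-(-1)^{d+|R|+j}\binom{d-1}{j},
\]
where $n_S=\sum_{i\in S}n_i$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:mono} and \eqref{eq:gbounds}, $\Phi_k$ is largest for the
$g$-vectors of cyclic polytopes, that is, for
$g^{(i)}(t)\equiv(1-t)^{d+1-n_i}\pmod{t^{e+1}}$. Substitute this in
\eqref{eq:omega} and extract the coefficient of $t^j$ for $j<e$.
\end{proof}

This is the maximum determined in \cite{KKT} for $r=3$, and in \cite{AS} for
all $r$.

\section{Facets, and summands of lower dimension}\label{sec:other}

\subsection{Bounds in terms of facets}

When the number of facets is prescribed, the extremal simplicial summands
are stacked rather than neighborly.

\begin{corollary}\label{cor:stacked}
If $P_i$ is a simplicial $d$-polytope with at most $m_i$ facets,
$1\le i\le r$, then
\[
 f_k(P_1+\dots+P_r)\le
 \Phi_k\Bigl(1+\tfrac{m_1-d-1}{d-1}\,t,\ \dots,\ 1+\tfrac{m_r-d-1}{d-1}\,t\Bigr).
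\]
Equality is attained for all $k$ whenever $d-1$ divides every $m_i-2$.
\end{corollary}

\begin{proof}
A simplicial $d$-polytope has $\sum_j(d+1-2j)g_j$ facets. So
$\sum_{j\ge1}(d+1-2j)g_j(P_i)\le m_i-d-1$. Apply Lemma~\ref{lem:mono} to
$i=1,\dots,r$ in turn, and then Theorem~\ref{thm:main}.
\end{proof}

For arbitrary summands we determine the order of magnitude. We use a theorem
of Amenta and Ziegler \cite{AZ}: for fixed $a\ge2$ and all $m>a$, some
$a$-polytope with at most $m$ facets has a planar linear image with
$\Omega(m^{\lfloor a/2\rfloor})$ vertices. The placement of polygons in the
proof is that of Fukuda and Weibel \cite{FW}.

\begin{theorem}\label{thm:facets}
Let $d\ge3$, $r\ge2$, $0\le k\le d-1$, and $m_1,\dots,m_r\ge3d$. The maximum
of $f_k(P_1+\dots+P_r)$ over $d$-polytopes $P_i$ with at most $m_i$ facets is
\[
 \Theta\Biggl(\ \sum_{\substack{R\subseteq[r]\\|R|=\min\{r,\,d-1\}}}\
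 \prod_{i\in R}m_i^{\lfloor d/2\rfloor}\Biggr),
\]
where the implied constants depend only on $d$.
\end{theorem}

\begin{proof}
Denote the displayed sum by $\Sigma$.

\emph{Upper bound.} Translating the facet hyperplanes slightly, we may assume
by semicontinuity that each $P_i$ is simple. By the Upper Bound Theorem
\cite{McM} it has $O(m_i^e)$ vertices, and hence $O(m_i^e)$ flags. So
$g_j(P_i)=O(m_i^e)$, and the numbers $\omega_{R,j}$ in \eqref{eq:Phi} are
$O(\prod_{i\in R}m_i^e)$. Every set $R$ in \eqref{eq:Phi} is contained in a set
of size $\min\{r,d-1\}$, and each such set has at most $2^{d-1}$ subsets. Hence
$\Phi_k=O(\Sigma)$.

\emph{Lower bound.} If $r\le d-1$, choose integers $1\le c_i\le e$ with sum
$d-1$. This is possible because $d-1\le2e\le re$. If $r\ge d$, put $c_i=1$.
Let $P_i^0$ be the product of $c_i-1$ polygons with $\lfloor m_i/d\rfloor$
edges and an Amenta--Ziegler polytope of dimension $d-2(c_i-1)$ with at most
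$\lfloor m_i/2\rfloor$ facets. Then $P_i^0$ is a $d$-polytope with at most
$m_i$ facets. It maps linearly onto a product of $c_i$ polygons whose numbers
of edges have product $\Omega(m_i^e)$.

Distribute all these polygons into $d-1$ groups, and let $N_j$ be the total
number of edges in group $j$. We can do this so that
$\prod_jN_j=\Omega(\Sigma)$. For $r\le d-1$, put one polygon in each group. For
$r\ge d$, assign the polygons to groups independently and uniformly at random.
The expectation of $\prod_jN_j$ is then $\Omega(\Sigma)$.

Place the polygons of group $j$ in the coordinate plane of $x_j$ and $x_d$.
Rotate them so that at least half of the edges of each polygon are lower
edges, and no two of these are parallel. Their sum $Z_j$ has at least $N_j/2$
lower edges, and at least as many lower vertices. The face of $Z_j$ exposed by
a functional $(a_1,\dots,a_{d-1},1)$ depends only on $a_j$. So any choice of
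lower edges of $Z_1,\dots,Z_k$ and lower vertices of $Z_{k+1},\dots,Z_{d-1}$
adds up to a $k$-face of $Z=\sum_jZ_j$, and different choices give different
faces. Thus $f_k(Z)\ge\prod_j(N_j/2)=\Omega(\Sigma)$.

Finally, $Z=\sum_iL_i(P_i^0)$ for some linear maps $L_i\colon\RR^d\to\RR^d$.
Perturb the $L_i$ to be invertible and apply semicontinuity.
\end{proof}

\subsection{Summands of lower dimension}

One might hope that Corollary~\ref{cor:vertices} extends to summands with
prescribed dimensions and numbers of vertices, with a simple formula and one
family that maximizes all face numbers. This fails already for polygons.

\begin{theorem}\label{thm:polygons}
Let $r\ge2$ and $n_1,\dots,n_r\ge3$. Consider polygons
$P_1,\dots,P_r\subset\RR^{2r-1}$ with $n_1,\dots,n_r$ vertices whose sum is
full-dimensional. The maximum number of facets of the sum is
\[
 2r+\frac12\sum_{i<j}n_in_j+\frac14\sum_i(n_i-2)^2
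 -\frac14\min_{\pm}\Bigl(\sum_i\pm(n_i-2)\Bigr)^2,
\]
where the minimum is over all choices of signs. Computing this maximum from
the $n_i$, given in binary, is NP-hard. For $(n_1,\dots,n_4)=(3,3,3,5)$, no
family maximizes both the number of edges and the number of facets.
\end{theorem}

\begin{proof}
Up to translation, the sum is the projection of a product
$Z_1\times\dots\times Z_r$ of planar polygons along a vector
$u=(u_1,\dots,u_r)\in(\RR^2)^r$. By semicontinuity we may assume that each
$u_i$ is nonzero and not parallel to an edge of $Z_i$. Conversely, every such
$u$ gives an admissible family.

Give a nonempty face of $Z_i$ the sign $+$, $-$ or $0$ if
$\langle\cdot,u_i\rangle$ has that sign throughout its relatively open normal
cone. The polygon itself has sign $0$. Exactly two vertices have no sign, and
on their normal cones the functional takes all real values. Suppose $a_i$
edges are positive and $b_i=n_i-a_i$ are negative. Then $a_i-1$ vertices are
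positive and $b_i-1$ are negative. Every value $1\le a_i\le n_i-1$ can occur.

A proper face $\prod F_i$ of the product projects onto a face of the sum,
exposed by the same functional, if and only if its relatively open normal cone
meets $u^\perp$. This fails exactly when all $F_i$ have sign in $\{+,0\}$, or
all have sign in $\{-,0\}$. The projection preserves the dimension of proper
faces. So the proper nonempty faces of the sum have generating function
\begin{equation}\label{eq:polygons}
 \prod_i(n_i+n_ix+x^2)
 -(1+x)^r\Bigl(\prod_i(a_i-1+x)+\prod_i(b_i-1+x)\Bigr)+x^{2r}.
\end{equation}
With $\delta_i=a_i-b_i$, the coefficient of $x^{2r-2}$ is
\[
 2r+\sum_{i<j}(a_ib_j+a_jb_i)
 =2r+\frac12\sum_{i<j}n_in_j
 +\frac14\Bigl(\sum_i\delta_i^2-\Bigl(\sum_i\delta_i\Bigr)^2\Bigr).
\]
This is affine in each $\delta_i$ separately, so it attains its maximum at a
point with all $\delta_i=\pm(n_i-2)$. That proves the formula. Deciding
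whether the minimum in the formula is zero is the NP-complete problem
\textsc{Partition} \cite{Karp} for the numbers $n_i-2$.

For $(3,3,3,5)$, the number of facets is maximal only at
$\delta=\pm(1,1,1,-3)$. There the subtracted term in \eqref{eq:polygons} has
coefficient $1$ at $x$. At $\delta=(1,1,-1,-3)$ this coefficient is $0$, so the
sum has more edges.
\end{proof}

\section{Summary and open problems}\label{sec:concl}

We have bounded every face number of a Minkowski sum of $d$-polytopes by an
explicit function of the toric $g$-vectors of the summands, and we have shown
that the bound is attained at all $M$-sequences. This determines the maximum
for simplicial summands with given $f$-vectors. It would determine the maximum
for every prescribed list of toric $g$-vectors if Stanley's conjecture holds.
Should there be a toric $g$-vector that is not an $M$-sequence, our inequality
remains valid for it, but we do not know whether it is tight.

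For non-simplicial summands with given numbers of facets,
Theorem~\ref{thm:facets} gives the maximum only up to a factor depending on
$d$, and the exact value remains open for $d\ge4$. For summands of prescribed
lower dimension, Theorem~\ref{thm:polygons} rules out a formula computable in
polynomial time unless $\mathrm P=\mathrm{NP}$. One may still ask for the
order of magnitude in fixed dimension. Finally, it would be interesting to
know which combinatorial types of polytopes have telescopic realizations,
since by Lemma~\ref{lem:glue} any list of such types attains the bound.

\appendix
\section{Asymptotic analysis of the determinants}

Let $i$ range over a finite set of real numbers. For $1\le k\le d+1$, let
$\nu(i,k)$ be strictly increasing in $i$, and put
$v_k(i)=\tau^{-\nu(i,1)-\dots-\nu(i,k)}$ for $0\le k\le d+1$.

\begin{lemma}\label{lem:det}
For large $\tau$, every minor of the matrix $(v_k(i))$, with rows $i$ in
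decreasing order and columns $k$ in increasing order, is positive.

Let $G=\{u_1>\dots>u_m\}$ and $0\le a\le d+1-m$. There is a unique function
$p=v_a+c_1v_{a+1}+\dots+c_mv_{a+m}$ that vanishes on $G$, and $c_m$ has sign
$(-1)^m$. If $j\notin G$ and exactly $b$ elements of $G$ lie above $j$, then
$p(j)$ has sign $(-1)^b$. For $a=0$, as $\tau\to\infty$,
\[
 |p(j)|=(1+o(1))\,\tau^{\sum_{k=1}^b(\nu(u_k,k)-\nu(j,k))}.
\]
\end{lemma}

\begin{proof}
For $i>i'$ and $k<k'$ we have
\[
 \frac{v_k(i)\,v_{k'}(i')}{v_{k'}(i)\,v_k(i')}
 =\tau^{\sum_{k<l\le k'}(\nu(i,l)-\nu(i',l))},
\]
and the exponent is positive. So removing an inversion from a term in the
expansion of a minor strictly increases its exponent. Each minor is therefore
$1+o(1)$ times the product of its diagonal entries.

By Cramer's rule, $p(j)$ is a quotient of two determinants. The numerator has
rows $j,u_1,\dots,u_m$ and columns $a,\dots,a+m$. The denominator has rows
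$u_1,\dots,u_m$ and columns $a+1,\dots,a+m$. Expanding the numerator along its
first row gives the sign of $c_m$. Sorting its rows takes $b$ transpositions,
which gives the sign of $p(j)$. For $a=0$, the quotient of the two diagonal
products is $v_b(j)\prod_{k=1}^bv_{k-1}(u_k)/v_k(u_k)$, and this is the stated
power of $\tau$.
\end{proof}

\end{document}
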